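\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\D}{\mathrm{D}}
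\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Dt}{\mathrm{D^b_{tors}}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\title[Composition series on del Pezzo surfaces]{Composition series of derived categories of del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} 14F08, 14J26, 18G80}
\thanks{{\em Key words and phrases.} composition series, del Pezzo surface, exceptional collection, Jordan--Dedekind property, thick subcategory, t-structure}

\begin{document}

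\begin{abstract}
Hirano, Kalck and Ouchi defined a composition series of a triangulated category as a finite maximal chain of thick subcategories, and found rational surfaces whose derived categories have composition series of different lengths.
We prove that on a complex del Pezzo surface every composition series comes from a full exceptional collection.
This answers their question on the Jordan--Dedekind property for the projective plane and its blow-ups in at most eight very general points, and determines the toric surfaces with this property.
The proof rests on two further results: the terms of a composition series on any smooth projective variety are stable under deformation, and every thick subcategory on a del Pezzo surface that contains an object of full support has a bounded t-structure.
\end{abstract}

\maketitle

\section{Introduction}

We study the {\it Jordan--Dedekind problem} for the bounded derived category $\Db(X)$ of a smooth complex projective variety $X$: do all finite maximal chains of thick subcategories have the same length?
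Thick tensor ideals of $\Db(X)$ are classified by their supports \cite{Tho}.
Arbitrary thick subcategories are much harder to control.
On a curve they correspond to abelian subcategories of $\coh X$, because $\coh X$ is hereditary \cite{Bru}, and the finitely generated ones are described in \cite{EL}.
In higher dimension their classification is regarded as out of reach \cite{Ste}.
Even for admissible subcategories, the classification on $\PP^2$ and the absence of phantoms on del Pezzo surfaces are recent theorems of Pirozhkov \cite{Pir1}.

Hirano, Kalck and Ouchi \cite{HKO} proposed to study a coarser structure.
A {\it composition series} of $\Db(X)$ is a chain
$$
0=\cS_0\subsetneq \cS_1\subsetneq\cdots\subsetneq\cS_n=\Db(X)
$$
of thick subcategories that cannot be refined, and $\Db(X)$ has the {\it Jordan--Dedekind property} if all such chains have the same length.
Every full exceptional collection gives a composition series, but in general the $\cS_i$ need not be admissible.
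Indeed, the Jordan--Dedekind property fails for every smooth projective toric surface containing a rational curve of self-intersection less than $-1$ \cite[Theorem 1.1]{HKO}.
It holds for path algebras of acyclic quivers, and hence for proper admissible subcategories of $\Db(\PP^2)$ \cite[Theorem 1.5 and Corollary 1.6]{HKO}.
In \cite[Question 1.3]{HKO} it is asked whether it holds for blow-ups of $\PP^2$ in very general points.
To our knowledge, it was not known to hold for any rational surface, including $\PP^2$.
Our main result settles the problem for all del Pezzo surfaces.

\begin{thm}[Theorem \ref{main} and Corollary \ref{toric}]\label{intro1}
Let $X$ be a complex del Pezzo surface.
For every composition series $(\cS_i)$ of $\Db(X)$ there is a full exceptional collection $E_1,\dots,E_n$ with $\cS_i=\langle E_1,\dots,E_i\rangle$ for all $i$.
In particular, $n=12-K_X^2$.
Consequently:
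\begin{enumerate}[\rm(1)]
\item
The Jordan--Dedekind property holds for $\PP^2$ and for its blow-ups in at most eight very general points.
\item
It holds for a smooth projective toric surface if and only if the surface is del Pezzo.
\end{enumerate}
\end{thm}

\noindent
We do not answer \cite[Question 1.3]{HKO} for nine or more points, since our argument uses the ampleness of $-K_X$.

The main difficulty is that nothing is known in advance about the objects of $\cS_1$.
They might all be long complexes with negative self-extensions.
We overcome this with the following structure theorem, which requires neither admissibility nor finite generation.
The orthogonal $\cS^\perp$ is taken in the unbounded derived category of quasi-coherent sheaves.

\begin{thm}[Theorem \ref{dich}]\label{intro2}
Let $X$ be a complex del Pezzo surface and $\cS\subseteq\Db(X)$ a thick subcategory containing an object with support $X$.
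\begin{enumerate}[\rm(1)]
\item
At least one of $\cS$ and $\cS^\perp$ is closed under taking cohomology sheaves.
\item
The category $\cS$ is closed under the truncation functors of some tilt of $\coh X$.
In particular, it has a bounded t-structure.
\end{enumerate}
\end{thm}

\noindent
Thus $\cS$ is determined by an abelian subcategory of a tilted heart, which is a two-dimensional counterpart of Br\"uning's theorem \cite{Bru}.
For admissible subcategories, methods of inducing t-structures are developed in \cite{KLP}.
Our starting point is the spectral sequence for Ext groups on a surface, as used in \cite{KuO,Pir1}.
We apply it to non-coherent complexes, for which the usual dimension counts are not available.

The second ingredient holds in every dimension.

\begin{thm}[Theorem \ref{rigid} and Corollary \ref{irreg}]\label{intro3}
Let $X$ be a smooth complex projective variety.
Every term of a composition series of $\Db(X)$ is stable under deformation.
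If $H^1(X,\cO_X)\neq0$, then $\Db(X)$ has no composition series.
\end{thm}

\noindent
Stability under deformation means that a one-parameter family with one member in the subcategory has all but countably many members in it.
For admissible subcategories, openness is due to Kawatani and Okawa \cite{KaO}.
The closest precedent for Theorem \ref{intro3} is Asai's theorem that maximal finite semibricks over a finite-dimensional algebra consist of open bricks \cite{Asa}, on which \cite[Theorem 1.5]{HKO} is based.

Section 2 collects facts on thick subcategories and on complexes over a surface.
Theorems \ref{intro3} and \ref{intro2} are proved in Sections 3 and 4, respectively.
In Section 5 we combine them with deformation theory along an anticanonical curve to obtain Theorem \ref{intro1}.

\section{Preliminaries}

We first fix notation and record the standard results that we need.

\begin{conv}\label{conv}
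\begin{enumerate}[\rm(1)]
\item
Varieties are irreducible and, unless otherwise stated, defined over $\CC$.
The letter $X$ denotes a smooth projective variety.
We write $\Db(X)=\Db(\coh X)$ and $\D(X)=\D(\Qcoh X)$.
Functors on complexes are derived.
For $U\in\D(X)$ we put $\cH(U)=\bigoplus_i\cH^i(U)$.
We denote by $\Dt(X)\subseteq\Db(X)$ the subcategory of objects whose support is not $X$, and call them {\it torsion} objects.
\item
The brackets $\langle-\rangle$ denote the thick closure.
For a class of objects $\cS$ we put
\begin{align*}
\cS^\perp&=\{V\in\D(X)\mid \RHom(F,V)=0\text{ for all }F\in\cS\},\\
{}^\perp\cS&=\{F\in\Db(X)\mid \RHom(F,V)=0\text{ for all }V\in\cS\}.
\end{align*}
By \cite[Lemma 2.2]{Nee1}, over any ground field, a thick subcategory $\cS\subseteq\Db(X)$ satisfies
\begin{equation}\label{neeman}
\cS={}^\perp(\cS^\perp).
\end{equation}
\item
Serre duality $\Hom(F,V)^*\cong\Hom(V,F\otimes\omega_X[\dim X])$ holds for all $F\in\Db(X)$ and $V\in\D(X)$; see \cite{Nee2}.
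\end{enumerate}
\end{conv}

\subsection{Composition series and bricks}

Each term $\cS_i$ of a composition series is generated by $\cS_{i-1}$ and any object of $\cS_i\setminus\cS_{i-1}$.
By induction, it is generated by one object.

If $\cA\subseteq\Db(X)$ is admissible, for instance generated by an exceptional collection, then ${}^\perp\cA\cong\Db(X)/\cA$.
Hence $\cS\mapsto\cS\cap{}^\perp\cA$ is an order isomorphism from the thick subcategories containing $\cA$ to the thick subcategories of ${}^\perp\cA$.

\begin{dfn}
An object $B\in\Db(X)$ is a {\it brick} if $\End(B)=\CC$ and $\Ext^i(B,B)=0$ for $i<0$.
We say that a quasi-coherent sheaf {\it contains a point} if it has a subsheaf isomorphic to the skyscraper sheaf $\cO_p$ of a closed point $p$.
\end{dfn}

\begin{lem}\label{brick}
\begin{enumerate}[\rm(1)]
\item
A nonzero thick subcategory of $\Db(X)$ with a bounded t-structure contains a brick.
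\item
If $B$ is a brick, then every brick in $\langle B\rangle$ is a shift of $B$.
\item
If the lowest nonzero cohomology sheaf of a brick $B$ contains $\cO_p$, then $B$ is a shift of $\cO_p$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a nonzero object $B$ of the heart with $\dim\End(B)$ minimal.
If $\End(B)\ne\CC$, let $I$ be the image of a nonzero non-invertible endomorphism.
Composition with $B\twoheadrightarrow I$ and $I\hookrightarrow B$ embeds $\End(I)$ into $\End(B)$ as a subspace not containing the identity.
This contradicts minimality.

(2) The extension closure of $B$ is the heart of a bounded t-structure on the triangulated subcategory generated by $B$, and $B$ is the only simple object of this heart \cite{AlN}.
This triangulated subcategory is idempotent complete \cite{LC}, so it is $\langle B\rangle$.
Let $G\in\langle B\rangle$ have lowest and highest cohomology objects $G^a$ and $G^b$.
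An epimorphism $G^b\to B$ and a monomorphism $B\to G^a$ give a morphism $G\to B[-b]\to G[a-b]$ which is nonzero on cohomology.
If $G$ is a brick, then $a=b$ and this morphism is invertible.
Hence $G\cong B[-b]$.

(3) Let $a$ be the lowest cohomological degree of $B$, and let $b\geq a$ be maximal with $p\in\Supp\cH^b(B)$.
There are morphisms $B\to\cO_p[-b]\to B[a-b]$ whose composite is nonzero on $\cH^b$.
We conclude as in (2).
\end{proof}

\subsection{Complexes on a surface}

In this subsection $\dim X=2$.
Then $\Qcoh X$ has global dimension two.
Thus $\Ext^2$ is right exact in both variables, and
\begin{equation*}
\Hom(\D^{\geq a}(X),\D^{\leq a-3}(X))=0\quad\text{for all }a.
\end{equation*}
For $U\in\D(X)$, the truncation triangles give classes $\eta^i_U\in\Ext^2(\cH^i(U),\cH^{i-1}(U))$.
Their sum is a morphism $\eta_U:\cH(U)\to\cH(U)[2]$.

\begin{lem}\label{lift}
Let $U,V\in\D(X)$, and let $f:\cH^j(U)\to\cH^i(V)$ satisfy $\eta_V^if=0$ and $f\eta_U^{j+1}=0$.
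Then some morphism $U\to V[i-j]$ induces $f$ on $\cH^j$.
\end{lem}

\begin{proof}
We may assume $i=j=0$.
The obstruction to lifting $f$ to $\cH^0(U)\to\tau_{\leq0}V$ lies in $\Hom(\cH^0(U),(\tau_{\leq-1}V)[1])$.
By the vanishing above, this group embeds in $\Ext^2(\cH^0(U),\cH^{-1}(V))$, where the obstruction becomes $\eta_V^0f=0$.
We obtain a morphism $\tau_{\leq0}U\to\tau_{\leq0}V$.
The obstruction to extending it to $U$ lies in $\Hom((\tau_{\geq1}U)[-1],\tau_{\leq0}V)$.
This group embeds in $\Ext^2(\cH^1(U),\cH^0(V))$, where the obstruction becomes $\pm f\eta_U^1=0$.
\end{proof}

\begin{lem}\label{ss}
Let $F\in\Db(X)$ and $V\in\D(X)$ satisfy $\RHom(F,V)=0$.
Put $H=\cH(F)$ and $W=\cH(V)$.
\begin{enumerate}[\rm(1)]
\item
$\Ext^1(H,W)=0$.
\item
Every element of $\Ext^2(H,W)$ has the form $\eta_Vf+f'\eta_F$ with $f,f'\in\Hom(H,W)$.
\item
If $f:H\to W$ satisfies $\eta_Vf=0$, and $\varphi f=0$ for all $\varphi:W\to H\otimes\omega_X$, then $f=0$.
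\item
If $\eta_Vf=0$ for all $f:H\to W$, then $\RHom(F,\cH^i(V))=0$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
There is a spectral sequence
$$
E_2^{p,q}=\bigoplus_j\Ext^p(\cH^j(F),\cH^{j+q}(V))\Longrightarrow\Ext^{p+q}(F,V)
$$
with $d_2(f)=\pm\eta_Vf\pm f\eta_F$ on each summand; see \cite[(3.1.3.4)]{BBD} and \cite[Section 2]{Pir1}.
It is valid for unbounded $V$, as $\RHom(F,-)$ has finite cohomological amplitude.
Only the columns $p=0,1,2$ are nonzero.
So the abutment vanishes if and only if $\Ext^1(H,W)=0$ and $d_2:\Hom(H,W)\to\Ext^2(H,W)$ is bijective.
This proves (1) and (2).

In (3), each component $f_{ij}:\cH^j(F)\to\cH^i(V)$ of $f$ satisfies the same hypotheses.
The Serre pairing of $f_{ij}\eta_F$ with any $\varphi$ is the trace of $\varphi f_{ij}\eta_F=0$.
Hence $f_{ij}\eta_F=0$, so $d_2(f)=0$ and $f=0$.

In (4), the map $f\mapsto f\eta_F$ is bijective.
It respects the decomposition of $W$, so the criterion above applies to each pair $(F,\cH^i(V))$.
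\end{proof}

\section{Deformations and composition series}

Here $X$ has arbitrary dimension.
A {\it family} over a variety $Z$ is a perfect complex $G$ on $X\times Z$.
We write $G_z$ for its fiber at a closed point $z$, and $G_L$ for its pullback along a morphism $\Spec L\to Z$.

\begin{dfn}\label{def}
A thick subcategory $\cS\subseteq\Db(X)$ is {\it stable under deformation} if the following holds for every family $G$ over a smooth curve $Z$:
if $G_{z_0}\in\cS$ for one closed point $z_0$, then $G_z\in\cS$ for all but countably many closed points $z$.
\end{dfn}

This property is preserved by finite intersections.
By semicontinuity, ${}^\perp\langle F\rangle$ has it for every $F\in\Db(X)$.

\begin{lem}\label{spread}
Let $A$ and $G$ be families over a variety $Z$.
Suppose that the set of closed points $z$ with $A_z\in\langle G_z\rangle$ is not contained in a countable union of proper closed subsets.
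Then $A_L\in\langle G_L\rangle$ for every field extension $L$ of $\CC(Z)$.
\end{lem}

\begin{proof}
Choose models of $X,Z,A,G$ over a countable algebraically closed subfield of $\CC$, and let $\kappa$ be the function field of the model of $Z$.
Some $z$ with $A_z\in\langle G_z\rangle$ lies over the generic point of that model.
Then $A_z$ and $G_z$ are the base changes of $A_\kappa$ and $G_\kappa$ along an embedding $\kappa\to\CC$.
If $V\in G_\kappa^\perp$, then $V\otimes_\kappa\CC\in G_z^\perp$, and so $\RHom(A_\kappa,V)\otimes_\kappa\CC=0$.
Hence $A_\kappa\in\langle G_\kappa\rangle$ by \eqref{neeman}.
Now extend scalars along $\kappa\subseteq\CC(Z)\subseteq L$.
\end{proof}

The next proposition says that generation passes from general fibers to special ones.

\begin{prop}\label{special}
Let $A\in\Db(X)$, and let $G$ be a family over a smooth curve $Z$.
If $A\in\langle G_z\rangle$ for uncountably many closed points $z$, then this holds for all of them.
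\end{prop}

\begin{proof}
Suppose $A\notin\langle G_{z_0}\rangle$.
By \eqref{neeman}, there is $V\in\D(X)$ with $\RHom(G_{z_0},V)=0$ and $\RHom(A,V)\neq0$.
Let $R=\CC[[t]]$ be the completed local ring of $Z$ at $z_0$, and $\KK$ its fraction field.
For $E\in\Db(X_R)$ put
$$
\Theta(E)=\Bigl(\mathrm{R}\varprojlim_n\,\RHom_{X_R}(E,V\otimes_\CC R)\otimes^{\mathbb L}_RR/t^n\Bigr)[1/t].
$$
This is an exact $R$-linear functor, and it kills the objects annihilated by a power of $t$.
It therefore factors through the quotient by these objects, which is $\Db(X_\KK)$.

For $E=G_R$, the term with $n=1$ is $\RHom(G_{z_0},V)=0$.
So all terms vanish, and $\Theta(G_R)=0$.
On the other hand, $\Theta(A_R)$ has cohomology $\Ext^i(A,V)((t))$, which is nonzero for some $i$.
Hence $A_\KK\notin\langle G_\KK\rangle$, contrary to Lemma \ref{spread}.
\end{proof}

\begin{thm}\label{rigid}
Every term of a composition series $(\cS_i)_{0\le i\le n}$ of $\Db(X)$ is stable under deformation.
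\end{thm}

\begin{proof}
We use descending induction, the case $i=n$ being trivial.
Write $\cS_i=\langle F\rangle$ and $\cS_{i+1}=\langle A\rangle$.
Let $G$ be a family over a smooth curve with $G_{z_0}\in\cS_i$.
Then $A\notin\langle F\oplus G_{z_0}\rangle$.
For all but countably many $z$, we have $A\notin\langle F\oplus G_z\rangle$ by Proposition \ref{special}, and $G_z\in\cS_{i+1}$ by induction.
For such $z$,
$$
\cS_i\subseteq\langle F\oplus G_z\rangle\subsetneq\cS_{i+1}.
$$
Since the series cannot be refined, $G_z\in\cS_i$.
\end{proof}

We note an application which is not needed later.
The passage from invariance under $\Pic^0(X)$ to linearity over the Albanese variety follows an argument of Pirozhkov \cite{Pir2} for admissible subcategories.

\begin{cor}\label{irreg}
If $H^1(X,\cO_X)\neq0$, then $\Db(X)$ has no composition series.
\end{cor}

\begin{proof}
Let $\cS=\langle F\rangle$ be a term of a composition series, and let $a:X\to\Alb X$ be the Albanese morphism.
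The set $\Sigma$ of $L\in\Pic^0(X)$ with $F\otimes L\in\cS$ is closed under tensor products.
Given $L\in\Pic^0(X)$, choose a family $L_z$ of line bundles over a smooth curve containing $\cO_X$ and $L$.
By Theorem \ref{rigid}, both $L_z$ and $L\otimes L_z^{-1}$ lie in $\Sigma$ for some $z$.
Thus $\Sigma=\Pic^0(X)$.

Apply Lemma \ref{spread} to each subvariety of $\Pic^0(X)$.
We get $F_\kappa\otimes L_y\in\langle F_\kappa\rangle$ for every scheme-theoretic point $y\in\Pic^0(X)$, with residue field $\kappa$ and associated line bundle $L_y$.
Hence for $V\in\cS^\perp$, the Fourier--Mukai transform of $a_*(F^\vee\otimes V)$ has zero derived fiber at every scheme-theoretic point, and so it vanishes.
By Mukai's equivalence \cite{Muk}, $a_*(F^\vee\otimes V)=0$.
Now \eqref{neeman} gives $F\otimes a^*E\in\cS$ for all $E\in\Db(\Alb X)$.

Since $a$ is not constant, there is a first term $\cS_i=\langle F\rangle$ for which $a(\Supp F)$ is infinite.
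Choose a closed point $y\in a(\Supp F)$ outside the image of the support of $\cS_{i-1}$.
Comparing supports, we see that $\langle\cS_{i-1},F\otimes a^*\cO_y\rangle$ lies strictly between $\cS_{i-1}$ and $\cS_i$, a contradiction.
\end{proof}

\section{Thick subcategories on del Pezzo surfaces}

From now on $X$ is a del Pezzo surface and $\cO(1)=\omega_X^{-1}$.
Recall that $|{-K_X}|$ has positive dimension and that its general member is a smooth curve of genus one.
For a coherent sheaf $A$ and a quasi-coherent sheaf $W$, Serre duality reads
$$
\Ext^2(A,W)^*\cong\Hom(W,A(-1)),\qquad\Ext^2(W,A)\cong\Hom(A(1),W)^*.
$$
For $U\in\D(X)$, let $\Delta(U)$ be the set of integers $m\geq1$ for which there is a nonzero map $\cH(U)\to\cH(U)(-m)$ with coherent image.
We first show that such maps produce points.

\begin{lem}\label{cone}
If $\Delta(U)$ is finite and nonempty, then the triangulated subcategory generated by $U$ has an object $U'$ such that $\cH(U')$ contains a point.
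\end{lem}

\begin{proof}
Let $m=\max\Delta(U)$.
There are integers $i,j$, a nonzero coherent sheaf $J$, a surjection $\pi:\cH^j(U)\to J$ and an injection $\iota:J(m)\to\cH^i(U)$.
The maximality of $m$ gives
$$
\Hom(\cH(U),J(-1))=0,\qquad\Hom(J(m+1),\cH(U))=0.
$$
In particular, $\dim\Supp J\geq1$.
By duality, $\Ext^2(J,\cH^{i-1}(U))=0$ and $\Ext^2(\cH^{j+1}(U),J(m))=0$.
So for every $\sigma\in H^0(\cO(m))$, Lemma \ref{lift} shows that $\iota\sigma\pi$ is induced by a morphism $U\to U[i-j]$.

We can choose $\sigma_1,\sigma_2$ so that the cokernel $N$ of $(\sigma_1,\sigma_2):J^{\oplus2}\to J(m)$ is nonzero and of finite length.
If $\Supp J=X$, take the $m$-th powers of the equations of two distinct smooth anticanonical curves.
If $\dim\Supp J=1$, take both to be the $m$-th power of the equation of a smooth anticanonical curve not contained in $\Supp J$.
In either case $N\neq0$ by ampleness.
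Let $U'$ be the cone of the corresponding morphism $U^{\oplus2}\to U[i-j]$.
Then $\cH^j(U')$ contains the cokernel of $\cH^j(U)^{\oplus2}\to\cH^i(U)$, which contains $N$.
\end{proof}

The following proposition is the core of the paper.
It shows that points cannot occur on both sides of an orthogonality relation.

\begin{prop}\label{key}
Let $F\in\Db(X)$, and suppose that $\cH(F)$ has positive rank and contains a point.
If $V\in F^\perp$, then $\cH(V)$ contains no point and $\Delta(V)$ is finite.
\end{prop}

\begin{proof}
Put $H=\cH(F)$ and $W=\cH(V)$, and fix an embedding $\iota:\cO_p\to H$.
Let $Q$ be the last factor of the slope Harder--Narasimhan filtration of $H$ modulo its torsion.
Let $g:H\to Q$ be the projection and $H'$ its kernel.
The sheaf $Q$ is nonzero and torsion-free.
Comparing slopes gives $\Hom(H,Q(-1))=0$, that is, $\Ext^2(Q,H)=0$.

Let $W_1\subseteq W$ be the sum of the images of all maps $H\to W$, and put $\ol W=W/W_1$.
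Since $W_1$ is a quotient of a direct sum of copies of $H$, we have $\Ext^2(Q,W_1)=0$.
Therefore
\begin{equation}\label{bar}
\Ext^2(Q,W)\cong\Ext^2(Q,\ol W).
\end{equation}
For a closed point $q$, we write $\Gamma_q$ for the subsheaf of sections supported at $q$.

\smallskip
{\it Step 1. Every map $W\to H(-1)$ kills $\Gamma_qW$, for every closed point $q$.
Moreover, $\Ext^1(\cO_p,\Gamma_pW)=0$.}

Put $N=\Gamma_qH$ and $M=\Gamma_qW$.
Any map $W\to H(-1)$ sends $M$ into $N(-1)$.
So we may assume $N\neq0$, which is the case for $q=p$.

We have $\Hom(M,(H/N)(-1))=0$, and hence $\Ext^2(H/N,M)=0$.
Thus $\Ext^1(H,M)\to\Ext^1(N,M)$ is surjective.
Since $\Hom(N,W/M)=0$, the map $\Ext^1(N,M)\to\Ext^1(N,W)$ is injective.
The composite of these two maps factors through $\Ext^1(H,W)$, which vanishes by Lemma \ref{ss}(1).
Therefore $\Ext^1(N,M)=0$.

We now use the rigidity of Koszul complexes.
Let $x,y$ be local coordinates at $q$.
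The groups $\Ext^i(N,M)$ are the cohomology of the Koszul complex of the commuting operators $\alpha=[x,-]$ and $\beta=[y,-]$ on $P=\Hom_\CC(N,M)$.
Both operators are locally nilpotent, because $N$ has finite length.
The vanishing of the first cohomology implies that $\beta$ is injective on $P/\alpha P$.
Hence $P=\alpha P$, and $\Ext^2(N,M)=0$.

As $\cO_q\subseteq N$, we get $\Ext^2(\cO_q,M)=0$.
So $\Ext^2(T,M)=0$ for every sheaf $T$ of finite length at $q$.
Taking $T=N/\cO_q$ gives $\Ext^1(\cO_q,M)=0$.
Taking $T=N$ gives $\Hom(M,N(-1))=0$.

\smallskip
{\it Step 2. $\Ext^2(Q,W)=0$.}

Put $M=\Gamma_pW$, and let $\theta:M\to\ol W[2]$ be induced by $\eta_V$.
The natural map $\Ext^2(H,W)\to\Ext^2(\cO_p,\ol W)$ is surjective.
It kills every $f'\eta_F$, since $f'$ lands in $W_1$, and it sends $\eta_Vf$ to $\theta f\iota$.
By Lemma \ref{ss}(2), the map
\begin{equation}\label{onto}
\theta_*:\Hom(T,M)\to\Ext^2(T,\ol W)
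\end{equation}
is thus surjective for $T=\cO_p$.
Together with $\Ext^1(\cO_p,M)=0$, this gives $\Hom(\cO_p,\operatorname{Cone}\theta)=0$.
By induction on the length, $\Hom(T,\operatorname{Cone}\theta)=0$ for every $T$ of finite length at $p$.
Hence \eqref{onto} is surjective for all such $T$.

On the other hand, $\theta_*:\Hom(Q,M)\to\Ext^2(Q,\ol W)$ is injective.
Indeed, if $\theta h=0$, then $\eta_Vh=0$ by \eqref{bar}, and $hg=0$ by Step 1 and Lemma \ref{ss}(3).

Put $T_n=Q/\fm_p^nQ$.
The last two paragraphs imply that $\Ext^2(T_n,\ol W)\to\Ext^2(Q,\ol W)$ is injective.
Dually, every map $\ol W\to T_n(-1)$ lifts to a map $\ol W\to Q(-1)$.

Suppose there is a nonzero map $\gamma:\ol W\to Q(-1)$.
Choose a coherent subsheaf $A\subseteq\ol W$ with $\gamma(A)\neq0$, and put $e=\dim\Hom(A,Q(-1))$.
As $Q$ is torsion-free, there is a nonzero germ $v\in\gamma(A)_p$.
For every $c\in\cO_{X,p}$, the map $c\gamma:\ol W\to T_n(-1)$ lifts to $Q(-1)$.
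Restricting to $A$, we see that the image of $\cO_{X,p}\,v$ in $T_n(-1)$ has dimension at most $e$, for every $n$.
This contradicts Krull's intersection theorem, since $\cO_{X,p}\,v$ is infinite-dimensional.
Hence $\Ext^2(Q,\ol W)=0$, and we conclude by \eqref{bar}.

\smallskip
{\it Step 3. The sheaf $W$ contains no point, and $\Hom(\ol W,\cO_p)=0$.}

If $\cO_q\subseteq W$, there is a nonzero composite $f:H\to Q\to\cO_q\to W$.
By Step 2, $\eta_Vf=0$.
By Step 1, $f$ is killed by all maps $W\to H(-1)$.
This contradicts Lemma \ref{ss}(3).
In particular $M=0$, so the surjectivity of \eqref{onto} gives $\Ext^2(\cO_p,\ol W)=0$.
The second assertion follows by duality.

\smallskip
{\it Step 4. There is $n_0$ such that $\Hom(\cO(n),W)=0$ for all $n\geq n_0$.}

Let $H_0$ be the largest subsheaf of $H$ of finite length, and $\cI$ its annihilator.
For $n\gg0$, we have $\Hom(\cO(n),(H/H_0)(-1))=0$, and the sheaf $\cI\cdot\mathcal{H}om(Q,\cO(n))$ is globally generated.
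Let $\sigma:Q\to\cO(n)$ be a global section of this sheaf, and let $h:\cO(n)\to W$ be any map.
For every $\varphi:W\to H(-1)$, the map $\varphi h$ lands in $H_0(-1)$, so $\varphi h\sigma=0$.
Also $\eta_Vh\sigma=0$ by Step 2.
Lemma \ref{ss}(3), applied to $h\sigma g$, gives $h\sigma=0$.
The images of the maps $\sigma$ generate $\cO(n)$ outside a finite set.
So the image of $h$ has finite length, and $h=0$ by Step 3.

\smallskip
{\it Step 5. Every nonzero coherent quotient $J$ of $W$ receives a nonzero map from $G=H\oplus H'\oplus Q(-1)$.}

Assume $\Hom(H,J)=0$ and $\Hom(H',J)=0$.
Then $J$ is a quotient of $\ol W$, so $p\notin\Supp J$ by Step 3.
As $H$ has support $X$, it maps nontrivially to every nonzero sheaf of finite length.
Hence $\dim\Supp J=1$.

Let $W'\supseteq W_1$ be the kernel of $W\to J$.
The sheaves $W'/W_1$ and $\ol W$ agree near $p$, so $\Hom(W'/W_1,\cO_p)=0$.
Every map $W'\to Q(-1)$ kills $W_1$, and every nonzero subsheaf of $Q(-1)$ has $\cO_p$ as a quotient.
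Thus $\Hom(W',Q(-1))=0$, that is, $\Ext^2(Q,W')=0$.
Since also $\Ext^1(H,W)=0$, both maps in
$$
\Hom(H',W)\to\Ext^1(Q,W)\to\Ext^1(Q,J)
$$
are surjective.
Their composite factors through $\Hom(H',J)=0$, so $\Ext^1(Q,J)=0$.

Further, $\Hom(Q,J)\subseteq\Hom(H,J)=0$.
By duality, $\Ext^2(Q,J(l))=0$ for all $l$, as $J$ is torsion and $Q$ is torsion-free.
Hence $\chi(Q,J)=0$, and Riemann--Roch gives
$$
\dim\Hom(Q,J(1))\geq\chi(Q,J(1))=\rk Q\cdot\bigl(-K_X\cdot c_1(J)\bigr)>0.
$$
This proves Step 5.

\smallskip
Finally, choose $n_1$ such that $G(n_1)$ is globally generated.
If $m\in\Delta(V)$, then $J(m)\subseteq W$ for some nonzero coherent quotient $J$ of $W$.
By Step 5, $\Hom(\cO(m-n_1),W)\neq0$.
By Step 4, $m<n_0+n_1$.
\end{proof}

Recall from \cite{HRS} that a torsion pair $(\cT,\cF)$ in $\coh X$ defines a bounded t-structure on $\Db(X)$, called its {\it tilt}.
In the truncation triangle $F'\to F\to F''$ of the tilt, we have
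$$
\cH^{>0}(F')=0,\quad\cH^0(F')\in\cT,\quad\cH^0(F'')\in\cF,\quad\cH^{<0}(F'')=0.
$$
The cohomology sheaves of $F'$ and $F''$ are subquotients of those of $F$.
Hence these truncations preserve $\Dt(X)$.

\begin{thm}\label{dich}
Let $\cS\subseteq\Db(X)$ be a thick subcategory not contained in $\Dt(X)$.
\begin{enumerate}[\rm(1)]
\item
If no $\cH(F)$ with $F\in\cS$ contains a point, then $\cS$ is closed under taking cohomology sheaves.
Otherwise, $\cS^\perp$ is closed under taking cohomology sheaves.
\item
There is a torsion pair in $\coh X$ such that $\cS$ is closed under the truncation functors of its tilt.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose first that no $\cH(F)$ with $F\in\cS$ contains a point.
For $F\in\cS$ and $H=\cH(F)$, the coherent sheaf $\mathcal{H}om(H,H)$ then contains no point.
So its sufficiently negative twists have no sections, and $\Delta(F)$ is finite.
By Lemma \ref{cone}, it is empty.
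Thus $\Ext^2(H,H)=0$, and $F\cong\bigoplus_i\cH^i(F)[-i]$.
This proves (1), and (2) holds for the torsion pair $(\coh X,0)$.

In the remaining case, some $F\in\cS$ satisfies the hypotheses of Proposition \ref{key}, since $\cS$ is closed under direct sums.
For every $V\in\cS^\perp$, the set $\Delta(V)$ is then finite and $\cH(V)$ contains no point.
As $\cS^\perp$ is triangulated, Lemma \ref{cone} yields
\begin{equation}\label{empty}
\Delta(V)=\emptyset\quad\text{for all }V\in\cS^\perp.
\end{equation}
By duality, $\Ext^2(A,\cH(V))=0$ for every coherent subsheaf $A\subseteq\cH(V)$.
So $\eta_Vf=0$ for every map $f$ from a coherent sheaf to $\cH(V)$.
Lemma \ref{ss}(4) now proves (1).

Let $\cV=\cS^\perp\cap\Qcoh X$.
An object of $\Db(X)$ orthogonal to all cohomology sheaves of $V$ is orthogonal to $V$.
So (1) and \eqref{neeman} give $\cS={}^\perp\cV$.
The class
$$
\cT=\{A\in\coh X\mid\Hom(A,W)=0\text{ for all }W\in\cV\}
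$$
is closed under quotients and extensions.
It is therefore part of a torsion pair $(\cT,\cF)$ in the noetherian category $\coh X$.

We claim that $\Ext^2(A,W)=0$ for $A\in\cF$ and $W\in\cV$.
Otherwise there is a nonzero map $W(1)\to A$.
Its image is not in $\cT$, so it has a nonzero map to some $W'\in\cV$.
Then $1\in\Delta(W\oplus W')$, contrary to \eqref{empty}.

Let $F'\to F\to F''$ be the truncation triangle of any $F\in\cS$, and let $W\in\cV$.
We have $\Ext^i(F',W)=0$ for $i\leq0$ by the definition of $\cT$.
For $i\geq1$, the claim gives $\Ext^i(F',W)\cong\Ext^{i+1}(F'',W)=0$.
Hence $F'\in{}^\perp\cV=\cS$.
\end{proof}

\begin{rem}
Theorem \ref{dich}(2) fails for weak del Pezzo surfaces.
Let $\Gamma$ be the $(-2)$-curve on the Hirzebruch surface $\mathbb F_2$, and let $0\to\cO(\Gamma)\to G\to\cO\to0$ be the nonsplit extension.
Then $\RHom(G,G)=\CC[\varepsilon]/(\varepsilon^2)$ in degree zero.
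So $\langle G\rangle$ is the category of perfect complexes over this ring, and it contains no brick.
\end{rem}

We do not prove Theorem \ref{dich} for torsion subcategories.
The following two cases will be enough.

\begin{cor}\label{tors}
Let $\cB\subseteq\Dt(X)$ be a nonzero thick subcategory of one of the following forms:
\begin{enumerate}[\rm(i)]
\item
$\cB=\cS\cap\Dt(X)$, where $\cS$ is thick and not contained in $\Dt(X)$.
\item
$\cB={}^\perp\cS$, where $\cS$ is admissible.
\end{enumerate}
Then $\cB$ contains a brick.
\end{cor}

\begin{proof}
By Lemma \ref{brick}(1), it suffices to find a bounded t-structure on $\cB$.
In case (i), Theorem \ref{dich}(2) provides one.

In case (ii), $\cB$ is generated by one object, being a quotient of $\Db(X)$.
Hence $\cS=\cB^\perp\cap\Db(X)$ contains $\cO_p$ for general $p$.
Since $\cS$ and $\cB$ generate $\Db(X)$, we have $\cS\not\subseteq\Dt(X)$.
By Theorem \ref{dich}(1), the category $\cS^\perp\cap\Db(X)=\cB\otimes\omega_X$ is closed under taking cohomology sheaves, and so is $\cB$.
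\end{proof}

\section{The Jordan--Dedekind property}

We now show that the bricks found in Section 4 are exceptional when they occur at the bottom of a composition series.
We use two standard facts from deformation theory.
\begin{enumerate}[(D1)]
\item
Let $B$ be a perfect complex on a smooth projective variety $Y$, with a deformation over $\CC[t]/t^n$.
The obstruction to extending the deformation to $\CC[t]/t^{n+1}$ lies in $\Ext^2(B,B)$.
If it vanishes, then $\Ext^1(B,B)$ acts transitively on the extensions.
The obstruction and the action are compatible with restriction to smooth subvarieties.
Acting by $\delta$ changes the determinant by $\tr\delta\in H^1(Y,\cO_Y)$.
See \cite[Theorem 3.1.1]{Lie}, \cite{HT} and \cite{STV}.
\item
Bricks are parametrized by an algebraic space locally of finite type, which \'etale locally carries a universal family \cite{Ina,Lie}.
\end{enumerate}
Restriction to an anticanonical curve, on which the next proof relies, is also the main tool in \cite{KuO,Pir1}.

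\begin{prop}\label{exc}
Let $\cS\subseteq\Db(X)$ be stable under deformation, and let $B\in\cS$ be a brick.
Assume one of the following:
\begin{enumerate}[\rm(a)]
\item
$\cS=\langle B\rangle$.
\item
All objects of $\cS$ are supported on a fixed divisor $D$.
\end{enumerate}
Then $B$ is exceptional.
In case {\rm(b)}, it is a shift of a line bundle on a $(-1)$-curve.
\end{prop}

\begin{proof}
By (D2), we can choose an \'etale neighborhood $(M,0)$ of $B$ in the moduli space, of finite type and carrying a universal family.
Each brick occurs at only finitely many points of $M$.

In case (a), only countably many fibers lie in $\cS$, by Lemma \ref{brick}(2).
Applying Definition \ref{def} to normalizations of curves through $0$, we get $\dim_0M=0$.
In case (b), the points of $M$ whose fibers are not supported on $D$ form a constructible set.
By Definition \ref{def}, its closure does not contain $0$, so we may shrink $M$ to make it empty.

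In either case $B$ is not a shift of a skyscraper sheaf.
So $\dim\Supp B\geq1$ by Lemma \ref{brick}(3).
Choose a smooth curve $C\in|{-K_X}|$, not contained in $D$ in case (b), and put $B'=B|_C$.
Since $C$ is ample, $B'\neq0$.
Let $R=\CC[[t]]$.

\smallskip
{\it Step 1. Every deformation of $B'$ over $R$ with constant determinant is the restriction of a deformation of $B$.}

Consider the exact sequence
$$
\Ext^i(B,B(-1))\to\Ext^i(B,B)\xrightarrow{\rho_i}\Ext^i_C(B',B')\to\Ext^{i+1}(B,B(-1)).
$$
By duality, $\Ext^2(B,B(-1))=\CC$ and $\Ext^i(B,B(-1))=0$ for $i\geq3$.
So the image of $\rho_1$ has codimension at most one.
Since $H^1(X,\cO_X)=0$, it lies in the kernel of $\tr:\Ext^1_C(B',B')\to H^1(C,\cO_C)$.
This trace is nonzero, being Serre dual to the identity of $B'$.
Hence the image of $\rho_1$ equals $\ker(\tr)$, and the map to $\Ext^2(B,B(-1))$ is surjective.
It follows that
\begin{equation}\label{inj}
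\rho_i\text{ is injective for all }i\geq2.
\end{equation}

Let $B'_R$ be a deformation with constant determinant.
Suppose we have a deformation of $B$ over $R/t^n$ restricting to $B'_R$ modulo $t^n$.
It extends to $R/t^{n+1}$ by (D1) and \eqref{inj}.
The restriction of the extension differs from $B'_R$ modulo $t^{n+1}$ by some $\delta\in\Ext^1_C(B',B')$.
Both have constant determinant, as $H^1(X,\cO_X)=0$, so $\tr\delta=0$.
We can therefore correct the extension by a preimage of $\delta$ under $\rho_1$.
In the limit we obtain a morphism $\Spec R\to M$.
The corresponding deformation restricts to $B'_R$ by the theorem on formal functions.

\smallskip
{\it Step 2. Up to shift, $B'$ is an indecomposable vector bundle or the skyscraper sheaf of a point.}

The complex $B'$ is a direct sum of shifts of indecomposable vector bundles and sheaves $\cO_{lx}$, with $x\in C$ and $l\geq1$.
Each such summand has a deformation over $R$ realizing any prescribed deformation of its determinant.
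For a vector bundle we twist by $\Pic^0(C)$, and for a torsion sheaf we translate.
If there are at least two summands, we deform two of them so that their determinants move in opposite nonconstant ways.
If $B'$ is a shift of $\cO_{lx}$ with $l\geq2$, we deform the divisor $lx$ to $(l-1)x_1+x_2\sim lx$, where $x_1,x_2\in C(R)$ are nonconstant.

In both situations we get a deformation of $B'$ with constant determinant.
By Step 1, it comes from a morphism $\Spec R\to M$.
Its geometric generic fiber has an indecomposable summand whose determinant is not defined over $\CC$.
So the deformation is nontrivial, by the Krull--Schmidt theorem.
In case (a), this contradicts $\dim_0M=0$.
In case (b), $B'$ is torsion, and the support of the generic fiber leaves the finite set $C\cap D$.
This is again a contradiction.

\smallskip
{\it Step 3. Conclusion.}

By Step 2 and \eqref{inj}, $\Ext^i(B,B)=0$ for $i\geq2$.
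So $M$ is smooth at $0$, of dimension $\dim\Ext^1(B,B)$.
This finishes case (a).

In case (b), we may assume $B'=\cO_x$.
The minimal free resolution of the stalk $B_x$ then has rank one in degrees $-1$ and $0$, and no other terms.
Thus, near $x$, the complex $B$ is the structure sheaf of a curve transverse to $C$.
Every curve on $X$ meets $C$.
So $\Supp B$ has a single one-dimensional component $\Gamma$, we have $\Gamma\cdot C=1$, and outside a finite set $B$ is a line bundle on $\Gamma$.

By Lemma \ref{brick}(3), $\cH^{<0}(B)=0$ and $\cH^0(B)$ contains no point.
Equivalently, $\Hom(\cO_q,B[i])=0$ for all $q$ and all $i\leq0$.
The same applies to the brick $B^\vee[1]$.
Since $\cO_q^\vee=\cO_q[-2]$, this gives $\Hom(B,\cO_q[i])=0$ for $i<0$, and so $\cH^{>0}(B)=0$.
Thus $B$ is a torsion-free sheaf of rank one on $\Gamma$.
By Riemann--Roch and adjunction,
$$
\dim_0M=\dim\Ext^1(B,B)=1+\Gamma^2=2p_a(\Gamma).
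$$

The fibers near $0$ are pure one-dimensional sheaves.
Their Fitting supports form a family of divisors supported on $D$, which must be constant.
So these fibers are torsion-free sheaves of rank one on $\Gamma$.
Since $\Gamma$ is an integral curve on a smooth surface, the moduli space of such sheaves has dimension $p_a(\Gamma)$ by \cite{AIK}.
Hence $2p_a(\Gamma)\leq p_a(\Gamma)$.
Therefore $\Gamma$ is a $(-1)$-curve and $\Ext^1(B,B)=0$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $X$ be a del Pezzo surface and $(\cS_i)_{0\leq i\leq n}$ a composition series of $\Db(X)$.
Then there is a full exceptional collection $E_1,\dots,E_n$ with $\cS_i=\langle E_1,\dots,E_i\rangle$ for all $i$.
In particular, $n=\rk K_0(X)=12-K_X^2$.
\end{thm}

\begin{proof}
Suppose that $E_1,\dots,E_k$ have been found, where $0\leq k<n$.
The categories $\cC_i=\cS_i\cap{}^\perp\cS_k$, for $k\leq i\leq n$, form a composition series of ${}^\perp\cS_k$.
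They are stable under deformation by Theorem \ref{rigid}.
The category $\cC_{k+1}$ is generated by any of its nonzero objects.
So it suffices to find an exceptional object in it.

If $\cC_{k+1}\not\subseteq\Dt(X)$, then it contains a brick $B$ by Theorem \ref{dich}(2) and Lemma \ref{brick}(1).
We have $\cC_{k+1}=\langle B\rangle$, and $B$ is exceptional by Proposition \ref{exc}(a).

Otherwise, let $j>k$ be maximal with $\cC_j\subseteq\Dt(X)$.
Since $\cC_j$ is generated by one object, it is supported on a divisor.
Choose an exceptional collection $\cE$ in $\cC_j$ of maximal length, possibly empty.
This is possible because the length is bounded by $\rk K_0(X)$.
Put $\cB=\cC_j\cap{}^\perp\cE$.

If $j=n$, then $\cB={}^\perp\langle\cS_k,\cE\rangle$.
If $j<n$, then $\cC_j=\cC_{j+1}\cap\Dt(X)$, since the series cannot be refined.
In that case
$$
\cB=(\cC_{j+1}\cap{}^\perp\cE)\cap\Dt(X),
$$
and $\cC_{j+1}\cap{}^\perp\cE$ is not contained in $\Dt(X)$, because together with $\cE$ it generates $\cC_{j+1}$.
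So if $\cB\neq0$, Corollary \ref{tors} gives a brick in $\cB$ in both cases.
This brick is exceptional by Proposition \ref{exc}(b), applied to $\cC_j$, and it extends $\cE$.
By maximality, $\cB=0$ and $\cC_j=\langle\cE\rangle$.

Again by Proposition \ref{exc}(b), the members of $\cE$ are shifts of line bundles on $(-1)$-curves.
Up to sign, the Euler pairing of two members is the intersection number of their supports.
Semiorthogonality therefore forces these curves to be pairwise disjoint.
Hence every object of $\cC_j$ is a direct sum of shifts of members of $\cE$, and the nonzero thick subcategory $\cC_{k+1}$ contains one of them.
\end{proof}

\begin{cor}\label{toric}
\begin{enumerate}[\rm(1)]
\item
If $Y$ is the blow-up of $\PP^2$ in $r$ very general points, with $0\leq r\leq8$, then every composition series of $\Db(Y)$ has length $r+3$.
\item
For a smooth projective toric surface $Y$, the category $\Db(Y)$ has the Jordan--Dedekind property if and only if $Y$ is del Pezzo.
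\end{enumerate}
\end{cor}

\begin{proof}
The surfaces in (1) are del Pezzo, so Theorem \ref{main} gives (1) and one implication in (2).
If a toric surface $Y$ is not del Pezzo, then some invariant curve $\Gamma\cong\PP^1$ satisfies $\Gamma^2+2=-K_Y\cdot\Gamma\leq0$.
The Jordan--Dedekind property then fails by \cite[Theorem 1.1]{HKO}.
\end{proof}

\end{document}
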